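# Optimal Two-Sided Estimates for the Nonlinear Fourier Transform of KdV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, what the actions of the periodic KdV equation say about the size of the potential. For every real $s\ge0$, the quantity $\|u\|_s^2+\int|u|^{s+2}$ is comparable to an explicit function of the actions. An analogous statement holds for $-1\le s<0$. There is no remainder and no smallness assumption. We deduce two-sided polynomial estimates for the Birkhoff map in all Sobolev spaces of order $s\ge-1$, with optimal exponents. We also prove a conjecture of Korotyaev and find the exact growth rate of the Sobolev norms of solutions with large amplitude.

## 1 Introduction

The KdV equation
$$u_t=-u_{xxx}+6uu_x,\qquad x\in\mathbb T=\mathbb R/\mathbb Z,$$
preserves the mean value $[u]$. We study it on the spaces $H^s_0$ of real distributions with mean zero, normed by
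$$\|u\|_s^2=\sum_{n\ne0}|2n\pi|^{2s}|\hat u_n|^2 .$$
For any $L^2$-function, $\|\cdot\|_0$ denotes its $L^2$-norm.

By [6] and [5], KdV has global Birkhoff coordinates $\Omega(u)=(x_n,y_n)_{n\ge1}$ on $H_0^{-1}$. Put
$$\|\Omega(u)\|_s^2=\sum_{n\ge1}(2n\pi)^{2s+1}(x_n^2+y_n^2).$$
For $-1\le s\le0$ and for positive integers $s$, the map $\Omega$ is bi-analytic from $H^s_0$ onto the space of sequences for which this norm is finite. The KdV flow exists on $H_0^{-1}$ and preserves the actions $I_n=(x_n^2+y_n^2)/2$, see [8]. Parseval's identity holds in the form $\|\Omega(u)\|_0=\|u\|_0$.

We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on the Sobolev exponents, and $X\asymp Y$ if also $Y\lesssim X$. Molnar [15] proved for integers $m\ge1$ that
$$\|\Omega(u)\|_m\lesssim\|u\|_m+(1+\|u\|_{m-1})^m\|u\|_{m-1},\tag{1.1}$$
and that the same holds with $u$ and $\Omega(u)$ exchanged. Our first two theorems give the optimal form of these estimates for all real orders. We call an exponent *optimal* if the estimate fails for large $u$, whatever the constant, once the exponent is lowered.

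**Theorem 1.** *Let $s>0$, $0\le r\le s$, and $p(s,r)=\max\{1+\frac s2,\frac{3+2s}{3+2r}\}$. Then on $H^s_0$*
$$\text{(i)}\quad\|\Omega(u)\|_s\lesssim\|u\|_s+\|u\|_r^{p(s,r)},\qquad\qquad\text{(ii)}\quad\|u\|_s\lesssim\|\Omega(u)\|_s+\|\Omega(u)\|_0^{1+2s/3}.$$
*Both exponents are optimal. The one in (ii) remains so if $\|\Omega(u)\|_0$ is replaced by $\|\Omega(u)\|_r$.*

For $r=0$ both remainders equal $\|u\|_0^{1+2s/3}$. For $s=m$ and $r=m-1$, the degree $m+1$ in (1.1) drops to $5/3$ if $m=1$ and to $1+m/2$ if $m\ge2$.

**Theorem 2.** *Let $-1\le s<0$. Then on $H^s_0$*
$$\text{(i)}\quad\|\Omega(u)\|_s\lesssim\|u\|_s+\|u\|_s^{3/(3+2s)},\qquad\qquad\text{(ii)}\quad\|u\|_s\lesssim\|\Omega(u)\|_s+\|\Omega(u)\|_s^{2/(2+s)}.$$
*Both exponents are optimal.*

Both theorems follow from our main result, which has no remainder. For a nonnegative sequence $I$ let
$$P_s(I)=\sum_{n\ge1}n^{2s+1}I_n,\qquad T_n(I)=\sum_{j\ge n}I_j,\qquad R_s(I)=\sum_{n\ge1}T_n(I)^{1+2s/3}.$$
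Thus $P_s(I(u))\asymp\|\Omega(u)\|_s^2$ and $R_0=P_0$. For $s\ge0$ define
$$\mathcal N_s(u)=\|u\|_s^2+\int_{\mathbb T}|u|^{s+2},\qquad\mathcal A_s(I)=P_s(I)+R_s(I).$$
For $-1\le s<0$ define
$$\mathcal N_s(u)=\inf_{u=v+z}\Big(\|v\|_s^2+\int_{\mathbb T}|z|^{s+2}\Big),\qquad\mathcal A_s(I)=\inf_{I=I'+I''}\big(P_s(I')+R_s(I'')\big),$$
where $v,z$ are real with mean zero and $I',I''$ are nonnegative.

**Theorem 3.** *For every real $s\ge-1$ and all $u\in H^s_0$,*
$$\mathcal N_s(u)\asymp\mathcal A_s(I(u)).$$

**Corollary 4.** *Let $u(t)$ solve KdV with initial value $u_0\in H^s_0$, $s\ge-1$. Then $\mathcal N_s(u(t))\asymp\mathcal N_s(u_0)$ for all $t\in\mathbb R$. In particular,*
$$\|u(t)\|_s\lesssim\begin{cases}\|u_0\|_s+\|u_0\|_0^{1+2s/3},&s\ge0,\\ \|u_0\|_s+\|u_0\|_s^{2/(2+s)},&-1\le s<0.\end{cases}$$

**Corollary 5.** *Let $u_0\neq0$ be smooth with mean zero, and let $s\ge0$. There are $c,C>0$, depending on $s$ and $u_0$, such that for all $A\ge1$ the solution with initial value $Au_0$ satisfies*
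$$cA^{1+s/2}\le\limsup_{t\to\infty}\|u(t)\|_s\le\sup_{t}\|u(t)\|_s\le CA^{1+s/2}.$$

*Method of proof.* The square of the quasimomentum of Hill's operator is a Herglotz function. Its measure $\mu$ gives mass $n\pi I_n$ to the $n$th gap. We compare both sides of Theorem 3 with a moment of $\mu$ of order $s$. On the side of the actions, $R_s$ accounts for the gaps far down on the negative axis.

For $s>0$ we write the mass of $\mu$ at energies $|t|\gtrsim E$ as $\frac14\|u\|_0^2$ minus finitely many values of the Herglotz function. Removing the large values or the high frequencies of $u$ changes the first term more than the others. The modified potential again has a nonnegative measure. Hence the removed part is controlled by the tail of $\mu$.

For $s<0$ we lift the negative spectrum by an $L^1$-perturbation and then use the Riccati equation.

*Related results.* Polynomial estimates of integer order go back to Korotyaev [11]. They were improved to (1.1) in [15], whose trace formulae we use. The case of order one is also treated by Korotyaev & Kuksin [13]. For real $s\ge0$, [15] has a direct estimate with degree $1+\max(1,s)$ in $\|u\|_s$, but no inverse estimate.

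For $s=-1$, estimate (ii) of Theorem 2 is due to Korotyaev [12], who conjectured that its exponent is optimal. Theorem 2 confirms this. The direct estimate (1.5) in the arXiv version of [12] bounds $P_{-1}$ with degree $7/2$ in $\|u\|_{-1}$. This is incompatible with the third example in Section 6, which shows that degree $6$ is needed.

Uniform bounds for solutions in fractional spaces were obtained by Kappeler, Schaad & Topalov [7] on the circle and by Koch & Tataru [10] on the line. Killip, Vişan & Zhang [9] proved $\|u(t)\|_s\lesssim\|u_0\|_s(1+\|u_0\|_s^2)$ for $-1\le s<1$ in both geometries. The idea of building Sobolev norms from a spectral function at many energies comes from [9, 10]. There the energies are so large that the whole potential is a small perturbation, whereas Theorem 3 also needs the lower ones.

The decomposition in Section 5 is in the spirit of the inverse Lieb–Thirring inequalities of Damanik & Remling [1] and of the use of the Riccati map in [12]. The solutions in Corollary 5 are the subject of Problem 3.8 of Huang & Kuksin [2], who give polynomial bounds and note that their upper bound is not optimal. We do not treat the general weights of [15], and we do not optimize constants.

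*Organization of the paper.* Section 2 introduces $\mu$ and its moment $S_s$. Section 3 compares $S_s$ with $\mathcal A_s$. Sections 4 and 5 compare it with $\mathcal N_s$ for positive and negative $s$. Section 6 proves Theorems 1 and 2 and the corollaries. Two auxiliary lemmas are proved in the appendix.

## 2 Setup

Let $q\in L^2(\mathbb T)$ be real and let $L(q)=-\partial_x^2+q$ on the line. We recall some standard facts, see [4, 6, 14, 15].

The spectrum of $L(q)$ is $[\lambda_0^+,\infty)$ with the interiors of the gaps $G_n=[\lambda_n^-,\lambda_n^+]$, $n\ge1$, removed. The quasimomentum $k=k_q$, which is $iF$ in the notation of [15], is analytic in the upper half-plane $\mathbb C_+$ and continuous up to $\mathbb R$. It takes values in the first quadrant, and $k^2=\lambda-[q]+o(1)$ as $\lambda\to i\infty$. On the real axis
$$k=\pi N+if.$$
Here $N(t)$ is the limit, as $X\to\infty$, of $X^{-1}$ times the number of Dirichlet eigenvalues $\le t$ on $[0,X]$. It is nondecreasing in $t$ and nonincreasing in $q$. It vanishes for $t\le\lambda_0^+$ and equals $n$ on $G_n$. The function $f\ge0$ vanishes on the spectrum, and for $[q]=0$,
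$$I_n=\frac2\pi\int_{G_n}f\,dt .$$

The real and imaginary parts of $k$ are the Poisson integrals of $\pi N$ and $f$. Since $N$ is nondecreasing, $\partial_y\operatorname{Im}k(t+iy)=\partial_t\operatorname{Re}k(t+iy)\ge0$. Hence, for $y>0$,
$$f(t)\le\operatorname{Im}k(t+iy),\qquad\pi N(t)\le2\operatorname{Re}k(t+iy).\tag{2.1}$$
As $k^2$ is a Herglotz function,
$$k_q^2=\lambda-[q]+M_q(\lambda),\qquad M_q(\lambda)=\int\frac{d\mu_q(t)}{t-\lambda},\qquad d\mu_q=2Nf\,dt.\tag{2.2}$$
By Parseval's identity, $\mu_q(\mathbb R)=\frac14\|q-[q]\|_0^2$. The number of $n\ge1$ with $\lambda_n^-\le t$ is at most $N(t)$, with equality where $f(t)>0$. Thus, for $[q]=0$,
$$d\mu=2\sum_{n\ge1}\mathbf 1_{t\ge\lambda_n^-}f\,dt,\qquad P_s=\frac1\pi\int N^{2s}d\mu,\qquad T_n=\frac2\pi\int_{\lambda_n^-}^\infty f\,dt.\tag{2.3}$$

We also use the Lieb–Thirring inequality $\sum|e_j|^{1/2}\le\frac12\int V$ for the negative eigenvalues of $-\partial_x^2-V$, $V\ge0$, see [3, 17]. Apply it on $[0,X]$ and let $X\to\infty$. This shows that if $L(q)+c\ge-\frac12\partial_x^2-V$ with a periodic $V\ge0$, then
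$$\int_{-\infty}^{-c}N(t)|t+c|^{-1/2}dt\lesssim\|V\|_{L^1(\mathbb T)}.\tag{2.4}$$

For $\lambda\in\mathbb C_+$ let $\psi_\pm$ be the Floquet solutions that decay at $\pm\infty$. The functions $m_\pm=\psi_\pm'/\psi_\pm$ are periodic and satisfy
$$m_\pm'+m_\pm^2=q-\lambda,\qquad[m_\pm]=\pm ik,\qquad\pm\operatorname{Im}m_\pm(x)=\frac{\operatorname{Im}\lambda}{|\psi_\pm(x)|^2}\Big|\int_x^{\pm\infty}|\psi_\pm|^2\Big|.$$
The diagonal of Green's function is $g=1/(m_--m_+)$, and the derivative of $k_q(\lambda)$ in the direction $h$ is $i\int_{\mathbb T}gh$.

**Lemma 6.** *Let $\lambda\in\mathbb C_+$.*

*(i) If $W$ is periodic and absolutely continuous with $\operatorname{Im}W<0$, then*
$$|ik_q+[W]|\le\frac{\|q-\lambda-W'-W^2\|_{L^1}}{\min|\operatorname{Im}W|}.$$

*(ii) If $v$ is real, periodic and bounded, then*
$$|k_q-k_v|\lesssim\frac{(|\lambda|+\|v\|_{L^\infty})^{1/2}}{\operatorname{Im}\lambda}\,\|q-v\|_{L^1}.$$

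*Proof.* (i) We have
$$\frac{(m_+-W)'}{m_+-W}+m_++W=\frac{q-\lambda-W'-W^2}{m_+-W}.$$
Since $\operatorname{Im}(m_+-W)\ge|\operatorname{Im}W|>0$, the first term is the derivative of a periodic logarithm. Integrate over $\mathbb T$.

(ii) Let $W=\psi_-'/\psi_-$ for the potential $v$, and put $\ell=(|\lambda|+\|v\|_{L^\infty})^{-1/2}$. Then $|\psi_-''|\le\ell^{-2}|\psi_-|$. Sobolev's inequality on $[x-\ell,x]$ gives $\ell|\psi_-(x)|^2\lesssim\int_{x-\ell}^x|\psi_-|^2$. Thus $|\operatorname{Im}W|\gtrsim\ell\operatorname{Im}\lambda$, and (i) applies. ∎

Now let $0\ne u\in H^0_0$. Spectral quantities without a subscript refer to $u$. Put
$$a(E)=\int\frac{d\mu(t)}{|t|+E}.$$
We call $E_*>0$ *admissible* if $a(E_*)\le\varepsilon_0E_*$, where $\varepsilon_0\le1$ is the absolute constant of the next lemma. Then every $E\ge E_*$ is admissible too.

**Lemma 7.** *If $\varepsilon_0$ is small enough and $E_*$ is admissible, then*

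*(i) $f(t)\lesssim(|t|+E_*)^{1/2}$ and $N(t)\lesssim(\max(t,0)+E_*)^{1/2}$ for all $t$,*

*(ii) $N(t)\gtrsim t^{1/2}$ for $t\ge E_*$,*

*(iii) $\int_{-2E}^{-E}f\,dt\gtrsim E^{3/2}$, and hence $\mu([-2E,-E])\gtrsim E^{3/2}N(-2E)$, for $E\ge E_*$.*

*Proof.* Let $E\ge E_*$, $|\operatorname{Re}\lambda|\le2E$ and $\operatorname{Im}\lambda=\delta E$ with $0<\delta\le1$. Then $|M(\lambda)|\lesssim\delta^{-1}a(E)\le\delta^{-1}\varepsilon_0E$. Taking $E=|t|+E_*$ and $\lambda=t+iE$ gives $|k|^2\lesssim E$. So (i) follows from (2.1) and the monotonicity of $N$.

Both $k$ and $\sqrt\lambda$ lie in the first quadrant, so $|k-\sqrt\lambda|\le|M(\lambda)|/|\lambda|^{1/2}$. Use this at $\lambda=E/2+i\delta E$ and at $\lambda=-3E/2+i\delta E$, and bound the tails of the Poisson integrals by (i). We obtain
$$\sqrt{E/2}-C\delta^{-1}\varepsilon_0\sqrt E\le\operatorname{Re}k\le\pi N(E)+C\delta\sqrt E$$
at the first point, and
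$$\sqrt E-C\delta^{-1}\varepsilon_0\sqrt E\le\operatorname{Im}k\le\frac1{\pi\delta E}\int_{-2E}^{-E}f\,dt+C\delta\sqrt E$$
at the second. Choose first $\delta$ and then $\varepsilon_0$ small. ∎

The number $\varepsilon_0^{-1/2}\|u\|_0$ is admissible. For $s>0$ we take it as $E_*$. For $s<0$ we take the smallest admissible number, so that $a(E_*)=\varepsilon_0E_*$. Define
$$S_s=\int(|t|+E_*)^s\,d\mu(t).$$
In both cases
$$E_*\lesssim\|u\|_0,\qquad E_*^{s+2}\lesssim S_s.\tag{2.5}$$
For $s<0$ the second bound uses $(|t|+E_*)^s\ge E_*^{1+s}/(|t|+E_*)$.

The case $s=0$ of Theorem 3 is Parseval's identity, so we assume $s\ne0$ until Section 6.

## 3 Estimating the actions

**Proposition 8.** *For $s\ge-1$ and $0\ne u\in H_0^0$ we have $S_s\asymp\mathcal A_s(I(u))$.*

*Proof.* *Upper bound for $\mathcal A_s$.* Write $I=I^\sharp+I^\flat$, where $I_n^\sharp$ and $I_n^\flat$ are the contributions to $\frac2\pi\int_{G_n}f$ from $t\ge E_*$ and from $t<E_*$. By Lemma 7,
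$$P_s(I^\sharp)\asymp\int_{t\ge E_*}t^s\,d\mu\lesssim S_s.\tag{3.1}$$
The number $T_n(I^\flat)$ vanishes unless $\lambda_n^-<E_*$, and then it is $\lesssim(|\lambda_n^-|+E_*)^{3/2}$. Group the indices $n$ by the position of $\lambda_n^-$. With $E_j=4^jE_*$ we get
$$R_s(I^\flat)\lesssim E_*^{s+3/2}N(E_*)+\sum_{j\ge1}E_j^{s+3/2}N(-E_j/2)\lesssim E_*^{s+2}+\sum_{j\ge1}E_j^s\,\mu([-E_j/2,-E_j/4])\lesssim S_s.$$
This proves the upper bound for $s<0$.

For $s>0$ we have $\mu(\mathbb R)\asymp P_0\asymp E_*^2$. Lemma 7 gives $P_s(I^\flat)\lesssim E_*^{s+2}$ and $T_n(I^\sharp)\lesssim E_*^{-1/2}\mu(\mathbb R)\lesssim E_*^{3/2}$. Hence $R_s(I^\sharp)\lesssim E_*^s\sum_nT_n\lesssim E_*^{s+2}$, and again $\mathcal A_s\lesssim S_s$.

*Lower bound for $s>0$.* By (3.1),
$$\int_{t\ge-2E_*}(|t|+E_*)^s\,d\mu\lesssim P_s+E_*^{s+2}.\tag{3.2}$$
If $\lambda_n^-<-2E_*$, then $T_n\gtrsim|\lambda_n^-|^{3/2}$ by Lemma 7(iii). So (2.3) and Lemma 7(i) give
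$$\int_{t<-2E_*}|t|^s\,d\mu\lesssim\sum_{\lambda_n^-<-2E_*}|\lambda_n^-|^{s+3/2}\lesssim R_s.$$
Finally, split the sum below at any $\nu>0$ and use Hölder's inequality for $n\le\nu$:
$$E_*^2\asymp\sum_nT_n\le\nu^{2s/(3+2s)}R_s^{3/(3+2s)}+\nu^{-2s}P_s.$$
The choice $\nu=\mathcal A_s^{1/(2s+4)}$ yields $E_*^{s+2}\lesssim\mathcal A_s$.

*Lower bound for $s<0$.* Let $I=I'+I''$ and put $\theta=I_n''/I_n$ on each open gap. Since $N^2\lesssim|t|+E_*$,
$$\int(|t|+E_*)^s(1-\theta)\,d\mu\lesssim P_s(I').$$
For any $\Lambda>0$, splitting at $|t|+E_*=\Lambda$ and using Lemma 7(i) gives
$$\int_{\lambda_n^-}^\infty(|t|+E_*)^s\,\theta f\,dt\lesssim\Lambda^{s+3/2}+\Lambda^sT_n(I'').$$
Take $\Lambda=T_n(I'')^{2/3}$ and sum over $n$. By (2.3), $\int(|t|+E_*)^s\theta\,d\mu\lesssim R_s(I'')$. ∎

## 4 Estimating the Sobolev norms of positive order

**Proposition 9.** *For $s>0$ and $0\ne u\in H^s_0$ we have $S_s\asymp\mathcal N_s(u)$.*

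Fix an even integer $m>s$. For $q\in H_0^0$ and $E>0$ let
$$\Theta_E(q)=\int\frac{t^m}{t^m+E^m}\,d\mu_q(t).$$
Then
$$0\le\Theta_E(q)\le\tfrac14\|q\|_0^2,\qquad\int_0^\infty E^{s-1}\Theta_E(q)\,dE=c\int|t|^s\,d\mu_q.\tag{4.1}$$
Let $\omega_j$ be the roots of $\omega^m=-1$ in $\mathbb C_+$. By partial fractions there are constants $c_j$ with
$$\Theta_E(q)=\tfrac14\|q\|_0^2-E\operatorname{Re}\sum_jc_jM_q(E\omega_j).$$
If $\|q\|_{L^1}\lesssim E$, then $|k_q(E\omega_j)|\lesssim\sqrt E$ by Lemma 6(ii) with $v=0$. For two such potentials, (2.2) therefore gives
$$\Big|\Theta_E(q)-\Theta_E(\tilde q)-\tfrac14\big(\|q\|_0^2-\|\tilde q\|_0^2\big)\Big|\lesssim E^{3/2}\max_j|k_q(E\omega_j)-k_{\tilde q}(E\omega_j)|.\tag{4.2}$$
We apply this twice, first to remove large values and then to remove high frequencies.

**Lemma 10.** *Let $E\ge E_*$ and $b>0$. Put $z=u\mathbf 1_{|u|>bE}$ and $v=u-z+[z]$. Then $[v]=0$, $\|v\|_{L^\infty}\le2bE$, and, uniformly in $b$,*
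$$\Big|\Theta_E(u)-\Theta_E(v)-\tfrac14\big(\|z\|_0^2+[z]^2\big)\Big|\lesssim\frac{(1+b)^{1/2}}b\,\|z\|_0^2.$$

*Proof.* Since $[z]=-[u-z]$, the first two claims hold, and $\|u\|_0^2=\|v\|_0^2+\|z\|_0^2+[z]^2$. In particular the $L^1$-norms of $u$ and $v$ are at most $E$. Moreover $\|u-v\|_{L^1}\le2\|z\|_0^2/(bE)$. Now apply (4.2) and Lemma 6(ii). ∎

Fix an even $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. Let $v^K$ have Fourier coefficients $\eta(2n\pi/K)\hat v_n$. Then $\|v^K\|_{L^p}\lesssim\|v\|_{L^p}$, uniformly in $K$ and $p$. Put
$$D_K(v)^2=\sum_n\min(1,|2n\pi|/K)^{2m}|\hat v_n|^2.$$
Each of $\|v-v^K\|_0^2$, $\|v\|_0^2-\|v^K\|_0^2$ and $K^{-2m}\|\partial_x^mv^K\|_0^2$ is $\lesssim D_K(v)^2$.

**Lemma 11.** *There is $\varepsilon>0$, depending only on $m$, with the following property. If $[v]=0$, $\|v\|_{L^\infty}\le2\varepsilon E$ and $K\ge\sqrt E$, then*
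$$\Big|\Theta_E(v)-\Theta_E(v^K)-\tfrac14\big(\|v\|_0^2-\|v^K\|_0^2\big)\Big|\lesssim\frac{\sqrt E}K\,D_K(v)^2.$$

*Proof.* Let $\lambda=E\omega_j$ and $\sigma=\sqrt{-\lambda}$. The free resolvent has kernel $\Gamma(x)=e^{-\sigma|x|}/(2\sigma)$, with $\|\Gamma\|_{L^1(\mathbb R)}\le C/E$ and $|\Gamma'|\le\frac12$. For $\|q\|_{L^\infty}\lesssim\varepsilon E$ and $\varepsilon$ small, the diagonal of Green's function is given by the Neumann series
$$g_q(x)=\Gamma(0)+\sum_{\ell\ge1}(-1)^\ell\int_{\mathbb R^\ell}\Gamma(x-x_1)q(x_1)\Gamma(x_1-x_2)\cdots q(x_\ell)\Gamma(x_\ell-x)\,dx_1\cdots dx_\ell.$$
A derivative in $x$ falls only on the first or the last factor. Hence
$$g_q'(x)=\sum_{\ell\ge1}\int_{\mathbb R^\ell}\mathcal K_\ell(y)\prod_{i=1}^\ell q(x+y_i)\,dy,\qquad\|\mathcal K_\ell\|_{L^1}\le(C/E)^\ell.$$
For $q,\tilde q$ of this size, and for smooth $q$ in the second bound, it follows that
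$$\|g_q'-g_{\tilde q}'\|_0\lesssim E^{-1}\|q-\tilde q\|_0,\qquad\|\partial_x^{m+1}g_q\|_0\lesssim E^{-1}\|\partial_x^mq\|_0.\tag{4.3}$$
The first bound follows from Minkowski's inequality. For the second, Leibniz' rule produces $\ell^m$ terms from the $\ell$th product. By Hölder's inequality and the Gagliardo–Nirenberg inequality (A.1) with $r=\infty$, each has $L^2$-norm $\lesssim\|q\|_{L^\infty}^{\ell-1}\|\partial_x^mq\|_0$. The resulting series converges for small $\varepsilon$.

Put $h=v-v^K$ and $q=v^K+\tau h$ with $0\le\tau\le1$. The function $h$ has only frequencies $|2n\pi|\ge K$. So (4.3) gives
$$\Big|\int g_qh\Big|\le\|h\|_0\Big(K^{-1}\|g_q'-g_{v^K}'\|_0+K^{-m-1}\|\partial_x^{m+1}g_{v^K}\|_0\Big)\lesssim\frac{D_K(v)^2}{KE}.$$
Integrating in $\tau$ bounds $|k_v-k_{v^K}|$ by the same quantity. Now use (4.2). ∎

*Proof of Proposition 9.* We will integrate estimates for $E\ge E_*$ against $E^{s-1}dE$. In each of them the left side is $\lesssim\|u\|_0^2$ for all $E$. So the range $E<E_*$ contributes at most $C\|u\|_0^{s+2}$. This is $\lesssim S_s$ by (2.5), and $\lesssim\mathcal N_s(u)$ by Hölder's inequality.

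*Step 1: $\int|u|^{s+2}\lesssim S_s$.* Take $b$ large in Lemma 10. Since $\Theta_E(v)\ge0$, we obtain
$$\int_{|u|>bE}u^2\le8\,\Theta_E(u),\qquad E\ge E_*.$$
Integrate and use (4.1).

In the next two steps, $z$ and $v$ are those of Lemma 10 with $b=\varepsilon$. Then
$$|\Theta_E(u)-\Theta_E(v)|\lesssim\|z\|_0^2,\qquad D_K(v)\le D_K(u)+\|z\|_0,\qquad\int_0^\infty E^{s-1}\|z\|_0^2\,dE\asymp\int|u|^{s+2}.$$

*Step 2: $\|u\|_s^2\lesssim S_s$.* Let $K=B\sqrt E$ with $B\ge1$, and let $\Pi_{>2K}$ project onto the frequencies $|2n\pi|>2K$. By Lemma 11 and $\Theta_E(v^K)\ge0$,
$$\|\Pi_{>2K}v\|_0^2\le\|v\|_0^2-\|v^K\|_0^2\le4\Theta_E(v)+CB^{-1}D_K(v)^2.$$
Therefore, uniformly in $B$,
$$\|\Pi_{>2K}u\|_0^2\lesssim\Theta_E(u)+\|z\|_0^2+B^{-1}D_K(u)^2.$$
Integration and Step 1 give
$$B^{-2s}\|u\|_s^2\lesssim S_s+B^{-2s-1}\|u\|_s^2.$$
For large $B$ the last term is absorbed.

*Step 3: $S_s\lesssim\mathcal N_s(u)$.* Let $K=\sqrt E$. By Lemma A.1,
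$$\Theta_E(v^K)\le E^{-m}\int t^m\,d\mu_{v^K}\lesssim D_K(v)^2+E^{-m}\int_{|u|\le\varepsilon E}|u|^{m+2}.$$
Lemmas 10 and 11 then yield
$$\Theta_E(u)\lesssim D_{\sqrt E}(u)^2+\int\min(1,|u|/E)^m\,u^2.$$
Since $0<s<m$, integration gives $\int|t|^s\,d\mu\lesssim\mathcal N_s(u)$. Also $E_*^s\mu(\mathbb R)\asymp\|u\|_0^{s+2}\le\mathcal N_s(u)$. ∎

Propositions 8 and 9 prove Theorem 3 for $s>0$.

## 5 Estimating the Sobolev norms of negative order

For $E\ge0$ let
$$\|v\|_{-1,E}^2=\sum_{n\ne0}\frac{|\hat v_n|^2}{E+(2n\pi)^2},\qquad\Phi_E(u)=\inf_{u=v+z}\big(\|v\|_{-1,E}^2+\|z\|_{L^1}\big),$$
where $v,z$ are real with mean zero. Thus $\Phi_0=\mathcal N_{-1}$. Solving in Fourier space, we can write any such $v$ as
$$v=\zeta'+\sqrt E\,\vartheta,\qquad\|\zeta\|_0^2+\|\vartheta\|_0^2=\|v\|_{-1,E}^2,\tag{5.1}$$
with $\zeta,\vartheta$ real and of mean zero. Since $\sqrt E|\vartheta|\le E+\vartheta^2$,
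$$\Phi_E\le\Phi_0\lesssim\Phi_E+E.\tag{5.2}$$

**Proposition 12.** *Let $0\ne u\in H_0^0$. For every admissible $E$ we have $a(E)\asymp\Phi_E(u)$.*

*Proof of $a(E)\lesssim\Phi_E(u)$.* Let $u=v+z$ and put $\Phi=\|v\|_{-1,E}^2+\|z\|_{L^1}$. By (5.1),
$$L(u)+E/4\ge-\tfrac12\partial_x^2-(2\zeta^2+\vartheta^2+|z|).$$
So Lemma 7(i) and (2.4) give
$$\int_{t<-E/2}\frac{d\mu}{|t|}\lesssim\int_{t<-E/2}N(t)|t|^{-1/2}dt\lesssim\Phi.\tag{5.3}$$

Let $\lambda=(-1+i)E$. The kernel $\operatorname{Re}(t-\lambda)^{-1}$ is $\gtrsim(|t|+E)^{-1}$ for $t\ge-E/2$, and its modulus is $\lesssim|t|^{-1}$ for $t<-E/2$. By (5.3), it remains to show that $|M(\lambda)|\lesssim\Phi$.

Put $\sigma=\sqrt{-\lambda}=-i\sqrt\lambda$, so that $\operatorname{Re}\sigma\asymp-\operatorname{Im}\sigma\asymp\sqrt E$. Let $\rho$ be the periodic solution of $\rho'+2\sigma\rho=v$. Then $[\rho]=0$ and $\|\rho\|_0^2\lesssim\Phi$. Since $v$ is real, $\beta=\operatorname{Im}\rho$ satisfies $|\beta'|\le2|\sigma||\rho|$.

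Let $\beta-\gamma$ be the truncation of $\beta$ to the interval $[-\frac12|\operatorname{Im}\sigma|,\frac12|\operatorname{Im}\sigma|]$. Wherever $\gamma\neq0$ we have $|\rho|\gtrsim\sqrt E$. Hence, almost everywhere,
$$|\gamma|\le|\rho|,\qquad|\gamma'|+\sqrt E|\gamma|\lesssim|\rho|^2.$$
The function $W=\sigma+\rho-i\gamma$ satisfies $\operatorname{Im}W\le\frac12\operatorname{Im}\sigma$ and
$$u-\lambda-W'-W^2=z+i\gamma'+2i\sigma\gamma-(\rho-i\gamma)^2.$$
The right side has $L^1$-norm $\lesssim\Phi$, and $|[W]-\sigma|\lesssim\Phi/\sqrt E$. Lemma 6(i) gives $|k-\sqrt\lambda|\lesssim\Phi/\sqrt E$. Since $E$ is admissible, $|k|\lesssim\sqrt E$. Therefore $|M(\lambda)|=|k^2-\lambda|\lesssim\Phi$. ∎

*Proof of $\Phi_E(u)\lesssim a(E)$.* Let $E_j=4^jE$. By Lemma 7(iii),
$$\sum_{j\ge1}E_j^{1/2}N(-E_j/2)\lesssim a(E).\tag{5.4}$$

*Step 1: there is a bounded periodic $z\ge0$ with $[z]\lesssim a(E)$ and $L(u+z)\ge-4E$.*

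Fix a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi^2=1$. Define $\ell_j$ by $\ell_j^{-2}\int\chi'^2=E_j/2$. Let $Y_j$ be the set of $y$ for which $L(u)$ has a Dirichlet eigenvalue below $-E_j/2$ on $(y-\ell_j,y+\ell_j)$. This set is periodic, and it is empty for large $j$. Put
$$Z_j=Y_j+(-\ell_j,\ell_j),\qquad z_j=4E_j\mathbf 1_{Z_j},\qquad z=\sum_{j\ge1}z_j.$$

A maximal $2\ell_j$-separated subset of $Y_j\cap[0,X]$ yields disjointly supported test functions with energy below $-E_j/2$. So it has at most $X(N(-E_j/2)+o(1))$ elements. It follows that $|Z_j\cap[0,1]|\le6\ell_jN(-E_j/2)$. By (5.4), $[z]\lesssim a(E)$.

We show by downward induction that $L_j=L(u+\sum_{i\ge j}z_i)\ge-E_j$. This holds for large $j$. With $\chi_y(x)=\ell_j^{-1/2}\chi((x-y)/\ell_j)$, the IMS localization formula in $L^2(\mathbb R)$ reads
$$\langle\psi,L_j\psi\rangle=\int_{\mathbb R}\langle\chi_y\psi,L_j\chi_y\psi\rangle\,dy-\tfrac12E_j\|\psi\|^2.$$
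For $y\notin Y_j$ the integrand is at least $-\frac12E_j\|\chi_y\psi\|^2$. For $y\in Y_j$ it is nonnegative, because $L_{j+1}\ge-4E_j$ and $z_j=4E_j$ on the support of $\chi_y$. This completes the induction, and $j=1$ gives the claim.

*Step 2: the Riccati equation.* Put $q=u+z$ and $w_q=-ik_q$. The point $-8E$ lies below the spectrum of $L(q)$. So there is a positive solution with logarithmic derivative $w+r$, where $w=w_q(-8E)>0$ and $r$ is periodic with mean zero. From $q+8E=r'+(w+r)^2$ and (2.2) we get
$$[r^2]=8E+[z]-w^2=M_q(-8E),\qquad u=(r'+2wr)+\big(r^2-z-[r^2-z]\big).$$
Since $[z]\lesssim a(E)\le E$, both $w^2$ and $M_q(-8E)$ are $\lesssim E$. Hence
$$\Phi_E(u)\lesssim M_q(-8E)+a(E).$$

*Step 3: $M_q(-8E)\lesssim a(E)$.* Let $\lambda=-8E+i\delta E$ with $0<\delta\le1$, and let $\sigma=\sqrt{-\lambda}$. The measure $\mu_q$ is supported in $[-4E,\infty)$. Thus
$$\tfrac12M_q(-8E)\le|M_q(\lambda)|\le M_q(-8E)\lesssim E,\qquad0\le\arg M_q(\lambda)\le\delta/4.$$
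By (2.2), $|w_q(\lambda)+\sigma|\lesssim\sqrt E$, while $\operatorname{Re}(w_q(\lambda)+\sigma)\ge\sqrt{8E}$. So the argument of $w_q+\sigma$ stays away from $\pm\pi/2$, uniformly in $\delta$. We can therefore fix an absolute $\delta$ for which
$$\frac{M_q(-8E)}{\sqrt E}\lesssim\operatorname{Re}\frac{M_q(\lambda)}{w_q+\sigma}=\operatorname{Re}\Big(\frac{[z]}{w_q+\sigma}+(\sigma-w_u)+(w_u-w_q)\Big).\tag{5.5}$$
The equality uses $w_q^2-\sigma^2=[z]-M_q(\lambda)$.

The first term on the right of (5.5) is $O(a(E)/\sqrt E)$ by Step 1. So is the second, since $\sigma-w_u=M_u(\lambda)/(w_u+\sigma)$. For the third we use the Thouless formula
$$w_q(\lambda)-w_u(\lambda)=\int\frac{N_u(t)-N_q(t)}{t-\lambda}\,dt.$$
It holds because both sides have the same imaginary part and vanish at $i\infty$. Since $0\le N_u-N_q\le N_u$, and $\operatorname{Re}(t-\lambda)^{-1}\ge0$ for $t\ge-8E$,
$$\operatorname{Re}(w_u-w_q)\lesssim\int_{t<-8E}\frac{N_u(t)}{|t|}\,dt\lesssim\sum_{j\ge2}N_u(-E_j/2)\lesssim\frac{a(E)}{\sqrt E}.$$
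The last step is (5.4). ∎

*Proof of Theorem 3 for $-1\le s<0$.* First let $0\ne u\in H_0^0$. By Proposition 12 and (5.2),
$$\Phi_0(u)\asymp E_*\asymp a(E_*)=S_{-1}.$$
For $-1<s<0$, Fubini's theorem and Proposition 12 give
$$S_s\asymp\int_{E_*}^\infty E^sa(E)\,dE\asymp\int_{E_*}^\infty E^s\Phi_E(u)\,dE.$$
Moreover $\int_0^{E_*}E^s\Phi_E(u)\,dE\lesssim E_*^{s+2}\lesssim S_s$. So $S_s\asymp\mathcal N_s(u)$ by Lemma A.2. In both cases, Proposition 8 gives the theorem for $u\in H^0_0$.

The function $\mathcal N_s^{1/2}$ is Lipschitz on $H^s_0$. Also $|\mathcal A_s(I)-\mathcal A_s(\tilde I)|\le P_s(|I-\tilde I|)$, as one sees by replacing $I''$ with $\min(I'',\tilde I)$. Since $\Omega$ is continuous on $H^s_0$, the general case follows by density. ∎

## 6 Polynomial estimates and their optimality

*Proof of the estimates in Theorem 1.* Let $r_0=s/(2s+4)$, so that $H_0^{r_0}\subset L^{s+2}$, and write $p=p(s,r)$. If $r\ge r_0$, then $2p=s+2$ and $\int|u|^{s+2}\lesssim\|u\|_r^{2p}$. If $r<r_0$, then $p=(3+2s)/(3+2r)$, and interpolation gives
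$$\int|u|^{s+2}\lesssim\|u\|_s^{\alpha}\,\|u\|_r^{p(2-\alpha)},\qquad\alpha=\frac{(s+2)(r_0-r)}{s-r}\le\frac12.\tag{6.1}$$
In both cases
$$\mathcal N_s(u)\lesssim\|u\|_s^2+\|u\|_r^{2p},\tag{6.2}$$
and (i) follows from Theorem 3. For (ii), note that $R_s\le(\sum_nT_n)^{1+2s/3}=P_0^{1+2s/3}$. ∎

*Proof of the estimates in Theorem 2.* Since $s<0$,
$$P_s(I'')\le P_0(I'')=\sum_nT_n(I'')\le R_s(I'')^{3/(3+2s)}.$$
Hence $P_s\lesssim\mathcal A_s+\mathcal A_s^{3/(3+2s)}$. Together with $\mathcal N_s(u)\le\|u\|_s^2$ this gives (i). The embedding $L^{s+2}\subset H^s$ gives
$$\|u\|_s\lesssim\mathcal N_s(u)^{1/2}+\mathcal N_s(u)^{1/(s+2)}.\tag{6.3}$$
Together with $\mathcal A_s\le P_s$ this gives (ii). ∎

Optimality follows from four examples. The explicit potentials are given on $[0,1]$ and extended periodically.

*Optimality in Theorem 1(i).* Let $0\le\phi\in C_c^\infty(0,1)$ be nonzero, and put
$$u=A\Lambda^2\phi(\Lambda x)-A\Lambda\int\phi,\qquad A\ge1,\quad\Lambda\ge\Lambda_0.$$
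For $\Lambda_0$ large,
$$\|u\|_r\asymp A\Lambda^{r+3/2},\qquad\int|u|^{s+2}\asymp A^{s+2}\Lambda^{2s+3},\qquad\lambda_0^+\ge\min u\ge-2E_*.$$
Proposition 9 and (3.2) give $A^{s+2}\Lambda^{2s+3}\lesssim P_s+A^{s+2}\Lambda^{3+3s/2}$. After increasing $\Lambda_0$, the last term is absorbed. So an estimate (i) with exponent $p$ implies
$$A^{1+s/2}\Lambda^{s+3/2}\lesssim A\Lambda^{s+3/2}+(A\Lambda^{r+3/2})^p.$$
Letting $A\to\infty$ gives $p\ge1+s/2$. Fixing a large $A$ and letting $\Lambda\to\infty$ gives $p\ge(3+2s)/(3+2r)$.

*Optimality in Theorem 1(ii).* Take a potential with actions $(A,0,0,\dots)$. It is smooth, and $\|\Omega(u)\|_r^2\asymp\|u\|_0^2\asymp A$ for every $r$. Theorem 3 and (6.1) with $r=0$ give
$$A^{1+2s/3}\lesssim\|u\|_s^2+\|u\|_s^{1/2}A^{s/2+3/4}.$$
Hence $\|u\|_s^2\gtrsim A^{1+2s/3}$. Let $A\to\infty$.

*Optimality in Theorem 2(i).* Choose $\phi\in C_c^\infty(0,1)$ with $\int\phi=0$ such that $-\partial_x^2+\phi$ has a negative Dirichlet eigenvalue $-2c$ on $(0,1)$. Put $u=\Lambda^2\phi(\Lambda x)$ and $E=c\Lambda^2$. The bound $|\hat\phi(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$ gives $\|u\|_s^2\lesssim\Lambda^{3+2s}$.

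Each period supports a test function with energy $-2E$, so $N(-2E)\ge1$. By (2.4), $N(-E)\lesssim E^{-1/2}\|u\|_{L^1}\lesssim1$. Since $E_*\lesssim\Lambda^{3/2}$, Lemma 7(iii) applies for large $\Lambda$ and gives
$$P_s\gtrsim\int_{-2E}^{-E}f\,dt\gtrsim\Lambda^3.$$
Let $\Lambda\to\infty$.

*Optimality in Theorem 2(ii).* Let $u=-A$ on $(0,\frac12)$ and $u=A$ on $(\frac12,1)$, so that $\|u\|_s\asymp A$. Apply Lemma 7 with the admissible number $E=\varepsilon_0^{-1/2}A$. The range $t\ge E$ contributes $\lesssim A^s\mu(\mathbb R)\lesssim A^{s+2}$ to $P_s$.

All gaps lie in $t\ge-A$. The Dirichlet eigenvalues on $(0,\frac12)$ show that $N(t)\ge\lfloor\sqrt{t+A}/2\pi\rfloor$. Since $N\ge1$ on the gaps, their parts below $E$ satisfy $\sqrt{t+A}\lesssim N\lesssim\sqrt A$ and $f\lesssim\sqrt A$. These parts contribute at most
$$C\sqrt A\int_{-A}^E\big((t+A)^{s+1/2}+A^{s+1/2}\big)\,dt\lesssim A^{s+2}.$$
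Thus $\|\Omega(u)\|_s\lesssim A^{(s+2)/2}$. Letting $A\to\infty$ completes the proof of Theorems 1 and 2. ∎

*Proof of Corollary 4.* The actions are conserved. For $s>0$ the flow also preserves $H^s_0$, see [7]. So the first claim follows from Theorem 3, and the others follow from (6.2) and (6.3). ∎

*Proof of Corollary 5.* The upper bound follows from $\mathcal N_s(Au_0)\le CA^{s+2}$.

For the lower bound we pair two conservation laws, as in the div–curl argument of Tartar [16]. Let $U$ be the primitive of $u$ with mean zero. Then
$$U_t=3u^2-u_{xx}-3\|u\|_0^2,\qquad(u^2)_t=(4u^3-2uu_{xx}+u_x^2)_x.$$
Therefore
$$\frac d{dt}\int Uu^2=-\int u^4-3\|u\|_0^4+\frac32\int u^2u_{xx}\le-3\|u\|_0^4+\frac9{16}\|u\|_2^2.$$
The quantity $\int Uu^2$ is bounded in time. So there are times $t_j\to\infty$ with $\|u(t_j)\|_2\ge\|u\|_0^2=A^2\|u_0\|_0^2$.

This is the claim for $s=2$. For $s>2$, interpolate $\|u\|_2$ between $\|u\|_0$ and $\|u\|_s$. For $s<2$, interpolate it between $\|u\|_s$ and $\|u\|_3\le CA^{5/2}$. In both cases $\|u(t_j)\|_s\ge cA^{1+s/2}$. ∎

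## Appendix – Auxiliary results

For periodic functions, integers $0\le j\le m$ and $2\le r\le\infty$, the Gagliardo–Nirenberg inequality states that
$$\|\partial_x^jq\|_{L^{p}}\lesssim\|\partial_x^mq\|_0^{j/m}\|q\|_{L^r}^{1-j/m},\qquad\frac1p=\frac j{2m}+\frac{1-j/m}r.\tag{A.1}$$

**Lemma A.1.** *Let $m\ge2$ be even, and let $q$ be smooth with $[q]=0$. Then*
$$\int t^m\,d\mu_q\lesssim X:=\|\partial_x^mq\|_0^2+\int|q|^{m+2}.$$

*Proof.* By the trace formula [15, Section 2], the left side is a fixed linear combination of $H_m$ and the products $H_lH_{m-2-l}$, $0\le l\le m-2$. Here $H_l$ is the $l$th Hamiltonian of the KdV hierarchy. It is a linear combination of integrals $\int\prod_i\partial_x^{j_i}q$ with $j_i\le l$ and $\sum_i(1+j_i/2)=l+2$.

By (A.1) with $r=m+2$, we have $\|\partial_x^jq\|_{L^{p_j}}\lesssim X^{1/p_j}$, where $1/p_j=(1+j/2)/(m+2)$. Hölder's inequality gives $|H_l|\lesssim X^{(l+2)/(m+2)}$ for $l\le m$, and the claim follows. ∎

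**Lemma A.2.** *For $-1<s<0$ and $u\in H_0^0$,*
$$\mathcal N_s(u)\asymp J:=\int_0^\infty E^s\Phi_E(u)\,dE.$$

*Proof.* Let $u=v+z$. Split $z$ at height $E$ and subtract the mean values of the two parts. This gives
$$\Phi_E(u)\lesssim\|v\|_{-1,E}^2+E^{-1}\int_{|z|\le E}z^2+\int_{|z|>E}|z|.$$
Integration yields $J\lesssim\mathcal N_s(u)$.

For the converse put $p=s+2$ and $p'=(s+2)/(s+1)$. Since $L^p$ is reflexive and embeds in $H^s$, the infimum defining $\mathcal N_s(u)$ is attained at some pair $v,z$. Let $\varphi=p|z|^{p-2}z$. The Euler–Lagrange equation says that $\varphi-[\varphi]=2|\partial_x|^{2s}v$. Consequently
$$\mathcal N_s(u)\le\int u\varphi,\qquad Q:=\|\varphi-[\varphi]\|_{-s}^2+\int|\varphi|^{p'}\lesssim\mathcal N_s(u).$$

For $j\in\mathbb Z$ let $E_j=4^j$ and $\Lambda_j=E_j^{1+s}$. Let $\varphi_j$ be the truncation of $\Pi_{\le2^j}\varphi$ to $[-\Lambda_j,\Lambda_j]$. Truncation is 1-Lipschitz, so
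$$\|\varphi_j'\|_0\le\|(\Pi_{\le2^j}\varphi)'\|_0,\qquad\|\varphi-\varphi_j\|_0\le\|\Pi_{>2^j}\varphi\|_0+\|\varphi\mathbf 1_{|\varphi|>\Lambda_j}\|_0.$$
Put $\chi_j=\varphi_{j+1}-\varphi_j$. Then $\varphi=\sum_j\chi_j$ in $L^2$, and $|\chi_j|\lesssim\Lambda_j$. Summing geometric series, and using $2-s/(1+s)=p'$, we find
$$\sum_j\Lambda_j^{-1}\big(\|\chi_j'\|_0^2+E_j\|\chi_j\|_0^2\big)\lesssim Q.$$
By the definition of $\Phi_E$, for $0<\delta\le1$,
$$\Big|\int u\chi_j\Big|\lesssim\delta^{-1}\Lambda_j\Phi_{E_j}(u)+\delta\Lambda_j^{-1}\big(\|\chi_j'\|_0^2+E_j\|\chi_j\|_0^2\big).$$
Since $\Phi_E$ is nonincreasing in $E$, we have $\sum_j\Lambda_j\Phi_{E_j}(u)\lesssim J$. Therefore $\mathcal N_s(u)\lesssim\delta^{-1}J+\delta\,\mathcal N_s(u)$, and a small $\delta$ finishes the proof. ∎
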